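\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{tgpagella}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PA}{\textnormal{PA}}
\newcommand{\CT}{\textnormal{CT}}
\newcommand{\PropSnd}{\textnormal{PropSnd}}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\val}[1]{{#1}^{\circ}}

\title{Overspill for compositional truth with propositional soundness via polynomial interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Wcisło states that a compositional truth predicate which makes all propositional tautologies true satisfies overspill along every coded sequence of sentences. We give a short, self-contained proof of this theorem and of its uniform version. The new ingredient is Lagrange interpolation. Combined with the regularity axiom, it reduces the propositional core of the argument to one evident tautology.
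\end{abstract}

\section{Introduction}

The theory $\CT^-$ adds to Peano Arithmetic, $\PA$, a truth predicate which obeys Tarski's clauses but is not allowed in the induction scheme. It is conservative over $\PA$ \cite{kkl}, whereas its extension $\CT_0$ by bounded induction for the truth predicate is not \cite{wl}. In \cite{c10}, Cieśliński asked about the strength of \df{propositional soundness}, $\PropSnd$, the axiom that every propositional tautology is true.

In \cite{w24}, Wcisło showed that $\PropSnd$ yields $\CT_0$ if the truth predicate is also assumed to be correct on quantifier-free sentences. A shorter argument, based on the Visser--Yablo paradox \cite{visser,yablo}, appeared in \cite{clw}. The main theorem of Wcisło's next paper \cite{w25} concerns $\CT^-+\PropSnd$ alone: if all members of a coded sequence of sentences with standard indices are true, then so is the conjunction of some initial segment of nonstandard length. His argument uses disjunctions with stopping conditions and a rank function; we return to it in Section \ref{sec_rank}.

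Recently, Cieśliński \cite{c26} proved that $\CT^-+\PropSnd$ is equivalent to $\CT_0$, which implies Wcisło's theorem. This is the work closest to ours. Like \cite[Proposition 15]{clw}, it expresses ``one of the sentences $\psi_j$ is true'' by
\begin{displaymath}
\exists x\leq\num{d}\ \bigvee_j\big(\sigma_j(x)\wedge\psi_j\big),
\end{displaymath}
where the \df{selector} $\sigma_j(x)$ says that $x=j$. The difficulty is to discard, for a given witness $a$, all the disjuncts with $j\neq a$ at once, since there may be nonstandardly many of them. Cieśliński's idea is to design selectors whose instances share atomic sentences, so that two true literals control them all. Each of his selectors is a conjunction of $2\cdot d!+1$ biconditionals.

In this note, we show that in the setting of \cite{w25} a single negated equation will do. We rely on two observations:
\begin{itemize}
\item For $x,j\leq d$, the condition $x=j$ can be written as $p_j(x)\neq q(x)$, where $p_j,q$ are polynomials and $q$ does not depend on $j$.
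\item Once $x$ is given a value $a$, the regularity axiom of $\CT^-$ turns all the unwanted selectors into the same false sentence, $q(\num{a})\neq q(\num{a})$.
\end{itemize}
This choice of selectors is our contribution. The rest is the Yablo-style argument of \cite[Theorem 8]{clw}, which we give in full. No earlier result about truth theories is used in the proof.

\section{Preliminaries}

\subsection{Truth theories}

The language of arithmetic is $\{0,S,+,\times\}$. For models of $\PA$ and the coding of syntax, see \cite{kaye}. Terms, formulae and sequences are always those of a given model $M\models\PA$, so they may have nonstandard length. We write $\num{a}$ for the numeral of $a$ and $\val{t}$ for the value of a closed term $t$. The remaining conventions are the usual ones and are listed in the appendix. We use the same axioms as \cite[Definitions 1 and 5]{w25}.

\begin{definition}
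The theory $\CT^-$ extends $\PA$ with a predicate $T$ and the following axioms, each quantified over all arithmetical expressions of the appropriate kind:
\begin{itemize}
\item $T(s=t)\equiv\val{s}=\val{t}$, for closed terms $s,t$.
\item $T\neg\phi\equiv\neg T\phi$, \ $T(\phi\wedge\psi)\equiv T\phi\wedge T\psi$, \ and \ $T(\phi\vee\psi)\equiv T\phi\vee T\psi$.
\item $T\exists v\,\phi(v)\equiv\exists a\,T\phi(\num{a})$ \ and \ $T\forall v\,\phi(v)\equiv\forall a\,T\phi(\num{a})$.
\item (\df{Regularity}) $T\phi(\bar{s})\equiv T\phi(\bar{t})$, whenever $\bar{s},\bar{t}$ are coded sequences of closed terms with $\val{s_j}=\val{t_j}$ for all $j$.
\end{itemize}
\end{definition}

\begin{definition}
The axiom $\PropSnd$ states that $T\phi$ holds for every arithmetical sentence $\phi$ which is a propositional tautology.
\end{definition}

In a model $(M,T)$, we call a sentence \df{true} if it belongs to $T$, and \df{false} otherwise.

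\subsection{Polynomial selectors}

Our only tool is a fact about polynomials, which does not involve the truth predicate.

\begin{lemma}\label{lem_poly}
Let $M\models\PA$ and $d\in M$. There are a term $q(x)$ and a coded sequence of terms $(p_j(x))_{j\leq d}$ such that for all $a,j\leq d$,
\begin{displaymath}
\val{p_j(\num{a})}\neq\val{q(\num{a})}\quad\textnormal{if and only if}\quad a=j.
\end{displaymath}
\end{lemma}

\begin{proof}
We argue inside $M$. The integer polynomial
\begin{displaymath}
f_j(x):=\prod_{k\leq d,\ k\neq j}(x-k)
\end{displaymath}
has degree $d$, and $j$ is the only point of $[0,d]$ at which it does not vanish. Let $K$ bound the absolute values of all coefficients of $f_0,\ldots,f_d$. Put $q:=K(1+x+\ldots+x^d)$ and $p_j:=q+f_j$. These polynomials have no negative coefficients, so they can be written as arithmetical terms, and $p_j-q=f_j$.
\end{proof}

\section{Overspill in models of $\CT^-+\PropSnd$}

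\subsection{Overspill for coded sequences of sentences}

The following is the main result of \cite{w25}, where it appears as Theorem 8.

\begin{theorem}[Wcisło]\label{th_main}
Let $(M,T)\models\CT^-+\PropSnd$, let $d\in M$ be nonstandard, and let $(\phi_i)_{i\leq d}$ be a coded sequence of sentences such that $\phi_i$ is true for all $i\in\omega$. Then for some nonstandard $c\leq d$:
\begin{itemize}
\item $\bigwedge_{i\leq c}\phi_i$ is true;
\item $\phi_i$ is true for every $i\leq c$.
\end{itemize}
\end{theorem}

We derive it from an induction principle.

\begin{proposition}\label{prop_ind}
Let $(M,T)\models\CT^-+\PropSnd$ and $d\in M$. Let $(\beta_i)_{i\leq d}$ be a coded sequence of sentences such that $T\beta_0$ holds and $T\beta_i\rightarrow T\beta_{i+1}$ holds for all $i<d$. Then $\beta_d$ is true.
\end{proposition}

\begin{proof}
Take $q$ and $p_j$ from Lemma \ref{lem_poly}. By primitive recursion in $M$, define formulae $\theta_i(x)$ and sentences $Y_i$ for $i\leq d$:
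\begin{align*}
\theta_0(x)&\ :=\ q(x)\neq q(x),\\
Y_i&\ :=\ \neg\beta_i\wedge\neg\exists x\leq\num{d}\ \theta_i(x),\\
\theta_{i+1}(x)&\ :=\ \theta_i(x)\vee\big(p_i(x)\neq q(x)\wedge Y_i\big).
\end{align*}
The $Y_i$ are closed, so substitution for $x$ does not affect them. The compositional axioms give:
\begin{equation}\label{eq_y}
Y_i\textnormal{ is true}\iff\beta_i\textnormal{ is false and }\theta_i(\num{a})\textnormal{ is false for all }a\leq d.
\end{equation}

\emph{Step 1: every $Y_i$ is false.} The sentence $Y_0$ is false because $\beta_0$ is true. Suppose that $Y_{i+1}$ is true for some $i<d$. By \eqref{eq_y}, $\beta_{i+1}$ is false and $\theta_{i+1}(\num{a})$ is false for all $a\leq d$. Then $\beta_i$ is false by hypothesis, and each $\theta_i(\num{a})$ is false as the left disjunct of $\theta_{i+1}(\num{a})$. So $Y_i$ is true, by \eqref{eq_y} again. Since $p_i(\num{i})\neq q(\num{i})$ is also true, the right disjunct of the false sentence $\theta_{i+1}(\num{i})$ is true, a contradiction.

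\emph{Step 2: $\theta_d(\num{a})$ is false for every $a\leq d$.} Fix $a$ and let $t$ be the closed term $q(\num{a})$. Then $\theta_d(\num{a})$ results from the formula
\begin{displaymath}
t\neq t\ \vee\ (v_0\neq t\wedge Y_0)\ \vee\ \ldots\ \vee\ (v_{d-1}\neq t\wedge Y_{d-1})
\end{displaymath}
by substituting $p_j(\num{a})$ for each variable $v_j$. Obtain $\theta'$ in the same way, but substitute $t$ for $v_j$ whenever $j\neq a$. By Lemma \ref{lem_poly}, the values of the substituted terms are unchanged. By regularity, $\theta'$ and $\theta_d(\num{a})$ therefore have the same truth value. The first disjunct of $\theta'$ is $t\neq t$, and each of the others has $t\neq t$ or $Y_a$ as a conjunct. Hence
\begin{equation}\label{eq_taut}
\theta'\rightarrow(t\neq t\vee Y_a)
\end{equation}
is a tautology, and it is true by $\PropSnd$. Its consequent is false by Step 1. So $\theta'$ is false, and so is $\theta_d(\num{a})$.

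If $\beta_d$ were false, then Step 2 and \eqref{eq_y} would make $Y_d$ true, contrary to Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
Let $\beta_i:=\bigwedge_{j\leq i}\phi_j$. For standard $i$, finitely many uses of the conjunction axiom show that $\beta_i$ is true. If no $\beta_c$ with nonstandard $c\leq d$ were true, the true $\beta_i$ would be exactly those with $i\in\omega$. Proposition \ref{prop_ind} would then apply and make $\beta_d$ true, a contradiction. So $\beta_c$ is true for some nonstandard $c\leq d$. For every $i\leq c$, the sentence $\beta_c\rightarrow\phi_i$ is a tautology, so $\phi_i$ is true as well.
\end{proof}

\subsection{The uniform version}

Theorem 10 of \cite{w25} asserts that there is one nonstandard $c$ such that induction holds along all sequences $(\phi_i)_{i\leq c}$. No further work is needed for this. In agreement with \cite{c26}, every $c$ has this property.

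\begin{theorem}\label{th_uniform}
Let $(M,T)\models\CT^-+\PropSnd$ and let $c\in M$ be arbitrary. If a coded sequence of sentences $(\phi_i)_{i\leq c}$ satisfies $T\phi_0$ and $\forall i<c\ (T\phi_i\rightarrow T\phi_{i+1})$, then all its members are true.
\end{theorem}

\begin{proof}
For each $d\leq c$, apply Proposition \ref{prop_ind} to $(\phi_i)_{i\leq d}$.
\end{proof}

\section{Conclusions}

We close by comparing the proof with the two earlier arguments. Nothing above depends on this section.

\subsection{What has been simplified}

The route through \cite{c26} uses the selectors
\begin{displaymath}
\bigwedge_{k\leq 2n}\big(S^kx=\num{n}\ \equiv\ \num{k+j}=\num{n}\big),\qquad n=d!.
\end{displaymath}
To refute such a selector at $a\neq j$, one finds among its conjuncts a chain of $n/|a-j|$ biconditionals leading from a true equation to a false one, and argues by induction along this chain for each Boolean valuation. The selectors are then used to build a so-called outer disjunction, to which the results of \cite{clw} apply.

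With polynomial selectors, this propositional analysis disappears. Step 1, which is the argument of \cite{clw}, uses only the compositional axioms. Step 2 appeals to $\PropSnd$ only for \eqref{eq_taut}. Thus Proposition \ref{prop_ind} needs just the following special case of $\PropSnd$: \emph{given two false sentences, a disjunction is false if each disjunct is one of them or has one of them as an immediate conjunct.}

The saving comes from regularity, applied to nonstandardly many terms at once. This axiom is among the hypotheses of the theorems of \cite{w25}, so we obtain them as stated. Theorem \ref{th_uniform} also gives Cieśliński's theorem for this version of $\CT^-$, because induction along coded sequences is equivalent over $\CT^-$ to $\CT_0$ (see \cite[Corollary 18]{clw}, where $T$ is assumed to hold only of sentences). Cieśliński proves his theorem even without regularity, and our argument does not recover that refinement.

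\subsection{The rank argument}\label{sec_rank}

The arXiv version of \cite{w25} ranks a true sentence by how many of the conjunctions $\beta_k=\bigwedge_{j\leq k}\phi_j$ it implies in propositional logic. It builds sentences $\gamma_i$ from disjunctions with stopping conditions, and infers that their ranks increase because $\gamma_{i+1}$ has the same truth value as a suitable $\beta_k$.

This step appears to have a gap, since the rank of a sentence is not determined by its truth value. For example, let $\phi_j$ be $\num{j}=\num{j}$. The first stopping condition of $\gamma_{i+1}$ is $\neg(\gamma_i\wedge\pi)$, where $\pi$ is a provability statement and hence a propositional atom. A valuation which satisfies $\phi_0$, but neither $\pi$ nor $\phi_1$, satisfies both this condition and $\beta_0$, and therefore $\gamma_{i+1}$. So no $\gamma_{i+1}$ propositionally implies even $\beta_1$. We have not consulted the journal version. The theorem itself stands, by \cite{c26} or by the proof above.

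\section*{Appendix -- syntactic conventions}

\begin{itemize}
\item $s\neq t$ abbreviates $\neg(s=t)$, and $\phi\rightarrow\psi$ abbreviates $\neg\phi\vee\psi$. Long conjunctions and disjunctions associate to the left.
\item $\exists x\leq\num{d}\ \theta(x)$ abbreviates $\exists x\,(\exists z\,(z+x=\num{d})\wedge\theta(x))$. By the axioms for $\exists$, $\wedge$ and $=$, it is true exactly when $\theta(\num{a})$ is true for some $a\leq d$.
\item A sentence is a \df{tautology} if $M$ thinks that it is satisfied by every Boolean valuation of its propositional atoms, that is, of equations and of sentences beginning with a quantifier. Provably in $\PA$, this is equivalent to derivability in propositional logic.
\end{itemize}

\end{document}
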